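\documentclass[11pt, draftcls, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\def\E{\operatorname{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bg}{\mathbf{g}}

\begin{document}
\title{A Short Proof of the Secure Degrees of Freedom of the Wiretapped Diamond-Relay Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the wiretapped diamond-relay channel, a source reaches its destination through $M$ relays, while an eavesdropper listens to the relays' wireless transmission and taps some of the source-relay links. Lee and Khisti determined the secure degrees of freedom of this network when the eavesdropper's channel is unknown, whether or not the tapped links are known.

We give a short, self-contained proof of their theorem. For achievability, one scheme serves all parameters: the links carry independent shares, each relay sends a random integer congruent to its share, and the destination reduces its observation modulo an integer. For the converse, we work directly on the Gaussian channel and treat every number of secure links at once. Both parts rest on one entropy bound, which follows from Jensen's inequality.
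\end{abstract}

\section{Introduction}
In a cloud radio-access network, a central encoder feeds base stations over links of limited capacity, and the base stations share a wireless channel to the user. The diamond-relay network \cite{SG} is a basic model of this architecture. Lee and Khisti \cite{LK} added an eavesdropper who observes the wireless hop and an unknown subset of the wired links, and required secrecy in the sense of the wiretap channel \cite{Wyner,CK}. They found the secure degrees of freedom (d.o.f.) of this \emph{wiretapped diamond-relay channel} when the legitimate terminals lack the eavesdropper's channel state information (CSI).

Their result builds on work on one-hop networks. Xie and Ulukus \cite{XU} obtained optimal secure d.o.f.\ by combining cooperative jamming with real interference alignment \cite{Motahari}. Blind cooperative jamming \cite{XUblind,MXU} dispenses with the eavesdropper's CSI. Converses in this setting use the aligned image sets bound of Davoodi and Jafar \cite{DJ}, by which a receiver with an unknown channel sees essentially as much entropy as one with a known channel. Lee, Zhao, and Khisti \cite{LZK} carried these methods to the diamond network with no tapped link. They also introduced computation for jamming, in which noise generated by the source cancels at the destination.

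To our knowledge, the proof in \cite{LK} is the only one available when links are tapped. Its achievability part time-shares between two jamming schemes. Each is combined with secure network coding \cite{CY} through a Reed--Solomon matrix and with beamforming that cancels the added symbols, and each is analyzed by the Khintchine--Groshev theorem. Its converse passes to a deterministic channel as in \cite{MXU}, invokes \cite{DJ}, and needs a further argument when only one link is secure.

The present paper proves the same theorem without these ingredients. We use only textbook information theory, and there are three simplifications.
\begin{itemize}
\item One inequality (Lemma~\ref{lem:energy}) replaces the Khintchine--Groshev theorem in the achievability part and yields the aligned image sets bound in the converse, with no deterministic model.
\item One scheme attains every point of the d.o.f.\ curve. Its link symbols are drawn independently and the information symbol is their modular sum, so there are no masking symbols to design or cancel.
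\item One condition on the d.o.f.\ covers both cases of the theorem, and both parts of the proof lead directly to it.
\end{itemize}

Several underlying ideas are known. Lemma~\ref{lem:energy} is an entropy form of Kaufman's energy method for projections \cite{Kaufman}; see \cite{HK} for information dimension and \cite{Falconer} for the truncated kernel. Lemma~\ref{lem:compare} is a Gaussian version of the bound in \cite{DJ}, whose proof also uses Jensen's inequality and a harmonic sum. The converse keeps the two entropy trade-offs of \cite{XU,LZK,LK}. The scheme draws on the jamming ideas of \cite{XUblind,LZK}, additive secret sharing, coset coding \cite{OW}, and the decoding of modular sums from random coset representatives \cite{NG,VKT}.

Section~\ref{sec:model} recalls the model, and Section~\ref{sec:main} states the theorem and the key lemma. Section~\ref{sec:ach} describes the scheme, which is analyzed in Appendix~\ref{app}. Section~\ref{sec:conv} contains the converse, and Section~\ref{sec:concl} concludes.

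We write $[i:j]=\{i,\dots,j\}$, $x_J=(x_k:k\in J)$, $x^n=(x(1),\dots,x(n))$, and $\|x\|=\sum_k|x_k|$. Logarithms are binary, and $L=\frac12\log P$, where the power $P$ is large. Constants in $O(\cdot)$ depend only on $M$ and the fading law.

\section{Model}\label{sec:model}
We use the model of \cite{LK}. The source has a separate link of capacity $C$ to each of $M\ge2$ relays. At time $t$, the destination and the eavesdropper receive
\begin{align}
Y_1(t)=\sum_{k=1}^M h_k(t)X_k(t)+Z_1(t),\qquad
Y_2(t)=\sum_{k=1}^M g_k(t)X_k(t)+Z_2(t),
\end{align}
respectively. The noises are independent standard Gaussian variables, and the relay inputs satisfy $\frac1n\sum_tX_k^2(t)\le P$. The eavesdropper also reads the links in a set $T\subseteq[1:M]$ of size $W$, which leaves $N=M-W\ge1$ links secure.

The fading vectors $(\bh(t),\bg(t))$ are i.i.d.\ over time. Their joint and conditional densities are bounded by a constant $f_{\max}$, and $1/B\le|h_k|,|g_k|\le B$. The source has no CSI, the relays and the destination know $\bh$, and the eavesdropper knows $\bh$ and $\bg$. We put
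\begin{align}
\lambda_k(t)=g_k(t)/h_k(t),\qquad b=Bf_{\max}.
\end{align}
Then $|\lambda_k|\le B^2$. Given $\bh$ and the other coordinates of $\lambda$, the variable $\lambda_k$ has density at most $b$.

In a code of length $n$, the source randomly maps a uniform message $G\in[1:2^{nR}]$ to discrete link inputs $S_1^n,\dots,S_M^n$ with $H(S_k^n)\le nC$. Relay $k$ forms $X_k(t)$ from $(S_k^n,X_k^{t-1},\bh^t)$ and its private randomness. The destination estimates $G$ from $(Y_1^n,\bh^n)$. The secrecy rate $R$ is achievable if, along some sequence of codes, the error probability vanishes and
\begin{align}
\tfrac1n I(G;S_T^n,Y_2^n\,|\,\bh^n,\bg^n)\to0. \label{eq:secrecy}
\end{align}
If the location of the tapped links is unknown, \eqref{eq:secrecy} must hold for all $T$ of size $W$. If it is known, \eqref{eq:secrecy} must hold for the given $T$. The secure d.o.f.\ $d_s$ is the largest limit of $R/L$ over achievable rates as $P\to\infty$ with $C/L\to\alpha$.

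\section{Main Result}\label{sec:main}
The following is \cite[Theorem 2]{LK}. The case $N=M$ is due to \cite{LZK} and is included in our proof.
\begin{theorem}\label{thm:main}
Whether or not the location of the tapped links is known,
\begin{align}
d_s=\begin{cases}
\min\left\{\alpha,\frac{M-1}{M}\right\},&N=1,\\
\min\left\{N\alpha,\frac{N\alpha+M-1}{M+1},1\right\},&N\ge2.
\end{cases}\label{eq:formula}
\end{align}
\end{theorem}

We prove the theorem in the following form: $d_s$ is the largest $d$ such that
\begin{align}
d&\le\min\{N\alpha,1\},\label{eq:cut}\\
(M+1)d&\le N\min\{\alpha,d\}+M-1.\label{eq:main}
\end{align}
To see the equivalence, note that \eqref{eq:main} amounts to the two inequalities $(M+1)d\le N\alpha+M-1$ and $(M+1-N)d\le M-1$. For $N\ge2$, the second follows from $d\le1$. For $N=1$, the second reads $Md\le M-1$, and adding $d\le\alpha$ to it gives the first.

Both parts of the proof use the next lemma. It says that a random projection has large entropy if two independent draws of the input are rarely close. Its short proof is at the end of Appendix~\ref{app}.

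\begin{lem}\label{lem:energy}
Let $V$ take finitely many values, and let $A(1),\dots,A(n)$ be random vectors in $\mathbb R^M$ with finite second moments. Let $\lambda(1),\dots,\lambda(n)$ be independent bounded random vectors in $\mathbb R^M$, each coordinate having density at most $b$ given the others. Let $Z^n$ be i.i.d.\ standard Gaussian, and assume that $(V,A^n)$, $\lambda^n$, and $Z^n$ are mutually independent. Put $Y(t)=\lambda(t)\cdot A(t)+Z(t)$ and $c=1+Mb$. If $(V',A'^n)$ is an independent copy of $(V,A^n)$, then
\begin{align}
H(V)+h(Y^n|V,\lambda^n)\ge-\E\log\E\bigg[\one\{V'=V\}\prod_{t=1}^n\frac{c}{1+\|A(t)-A'(t)\|}\,\bigg|\,V,A^n\bigg].\label{eq:energy}
\end{align}
\end{lem}

\section{Achievability}\label{sec:ach}
It is enough to achieve each $d>0$ satisfying \eqref{eq:cut} and \eqref{eq:main} when the location of the tapped links is unknown. Put $\beta=\min\{\alpha,d\}$ and
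\begin{align}
q=\big\lfloor(\sqrt P/B)^{d}\big\rfloor,\qquad
Q=\big\lfloor(\sqrt P/B)^{1-d}\big\rfloor,\qquad
K=\min\{q,\lfloor2^C\rfloor\}.
\end{align}
Up to $o(L)$, the logarithms of $q$, $Q$, and $K$ are $dL$, $(1-d)L$, and $\beta L$.

Fix sets $\mathcal S_1,\dots,\mathcal S_M\subseteq[0:q-1]$ of size $K$, to be chosen in Appendix~\ref{app}. Let the share $S_k$ be uniform on $\mathcal S_k$ and the noise symbol $U_k$ be uniform on $[0:Q-1]$, all independently. Define
\begin{align}
V=(S_1+\dots+S_M)\bmod q,\qquad A_k=S_k+qU_k,\qquad X_k=A_k/h_k.\label{eq:scheme}
\end{align}
To convey the symbol $V=v$, the source draws $S=(S_1,\dots,S_M)$ from its conditional law given $V=v$ and puts $S_k$ on link $k$. Relay $k$ draws $U_k$ and transmits $X_k$. This is repeated independently in each channel use. The link and power constraints hold because $K\le2^C$ and $|X_k|\le BqQ\le\sqrt P$. The outputs are
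\begin{align}
Y_1=\sum_kA_k+Z_1,\qquad Y_2=\lambda\cdot A+Z_2.\label{eq:outputs}
\end{align}

The intuition is as follows. Modulo $q$, the destination sees $V$ plus unit-variance noise. Given $S_T$, the variables $(S,U)$ retain $N\beta+M(1-d)$ d.o.f. Condition \eqref{eq:main} says exactly that this is at least $1+d$, the most that the pair $(V,Y_2)$ can hold. Condition \eqref{eq:cut} lets the unseen shares supply the $d$ d.o.f.\ of $V$. Appendix~\ref{app} shows that, for suitable sets, the pair does hold $1+d$ d.o.f.\ for every $T$. Since $Y_2$ accounts for at most one, $d$ d.o.f.\ of $V$ stay hidden.

\section{Converse}\label{sec:conv}
We may assume that $T$ is fixed and known. We need one consequence of Lemma~\ref{lem:energy}, which is also proved at the end of Appendix~\ref{app}.

\begin{lem}\label{lem:compare}
In the setting of Lemma~\ref{lem:energy}, let $F(t)=\sum_{k\in J}A_k(t)$ for a set $J\subseteq[1:M]$, and suppose that $h(F^n)$ is finite. Then
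\begin{align}
h(F^n)\le h(Y^n|\lambda^n)+n\log\big(3c+2c\ln(1+\sqrt P)\big)+\frac1P\sum_{t=1}^n\E F(t)^2.
\end{align}
\end{lem}

Take a sequence of codes achieving $R$. Split the destination's noise as $Z_1(t)=\sum_k\tilde Z_k(t)$, with independent $\mathcal N(0,1/M)$ summands. In this section, let
\begin{align}
A_k(t)=h_k(t)X_k(t)+\tilde Z_k(t),\qquad Y(t)=\lambda(t)\cdot A(t)+Z_2(t).
\end{align}
Thus $Y_1(t)=\sum_kA_k(t)$, and $Y(t)=Y_2(t)+\lambda(t)\cdot\tilde Z(t)$ is a noisier version of $Y_2(t)$.

From now on we drop the superscript $n$, and \emph{every entropy and mutual information in this section is conditioned on $(S_T,\bh,\bg)$}. All differential entropies below are finite, because the variables have finite second moments and contain Gaussian noise. We write $x\lesssim y$ for $x\le y+n\,O(\log\log P)+o(n)$, where $o(n)$ refers to $n\to\infty$ at fixed $P$.

Fano's inequality and \eqref{eq:secrecy} give
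\begin{align}
H(G|Y_1)=o(n),\qquad H(G)\ge H(G|Y)\ge H(G|Y_2)\ge nR-o(n).\label{eq:fano}
\end{align}
Given $(S_T,\bh)$, the sequence $A$ is independent of $(\lambda,Z_2)$, since no encoder knows $\bg$. Apply Lemma~\ref{lem:compare} for each value of $(S_T,\bh)$ and average. By the power constraint, its last term averages to $O(n)$. Hence, for every $k$,
\begin{align}
h(Y_1)\lesssim h(Y),\qquad h(A_k)\lesssim h(Y),\qquad h(Y)\lesssim nL,\label{eq:compare}
\end{align}
where the last bound is the Gaussian maximum-entropy bound.

First, reliability limits the private randomness of each relay. For every $k$,
\begin{align}
nR\overset{(a)}{\lesssim}I(G;Y_1)\le I(S;Y_1)=h(Y_1)-h(Y_1|S)\overset{(b)}{\lesssim}h(Y)-h(A_k|S_k).\label{eq:helper}
\end{align}
Here $(a)$ is from \eqref{eq:fano}. Step $(b)$ uses \eqref{eq:compare} and
$h(Y_1|S)\ge h(Y_1|S,(A_j)_{j\ne k})=h(A_k|S_k)$,
which holds because the relays randomize independently. Since $I(S;Y_1)\le H(S)\le nNC$ and $h(A_k|S_k)\ge h(\tilde Z_k)\ge-O(n)$, \eqref{eq:helper} already gives
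\begin{align}
nR\lesssim n\min\{NC,L\}.\label{eq:cutset}
\end{align}
Moreover, $h(A_k)\le H(S_k)+h(A_k|S_k)$, where $H(S_k)\le nC$ for all $k$, and $H(S_k)=0$ for $k\in T$ because of the conditioning. Together with \eqref{eq:helper} and $h(A_k)\lesssim h(Y)$, this gives
\begin{align}
h(A_k)\lesssim h(Y)-nR+\one\{k\notin T\}\,n\min\{C,R\}.\label{eq:each}
\end{align}

Next, secrecy forces $A$ to have more entropy than $Y$:
\begin{align}
nR\overset{(a)}{\lesssim}I(G;A|Y)\overset{(b)}{\le}I(X;A|Y)\overset{(b)}{=}I(X;A)-I(X;Y)\overset{(c)}{\lesssim}h(A)-h(Y).\label{eq:penalty}
\end{align}
Step $(a)$ follows from \eqref{eq:fano}, as $Y_1$ is a function of $A$. The steps $(b)$ use the Markov chain $G-X-A-Y$. Step $(c)$ holds because $h(A|X)$ and $h(Y|X)$ are Gaussian noise entropies of size $O(n)$.

Finally, insert $h(A)\le\sum_kh(A_k)$ and \eqref{eq:each} into \eqref{eq:penalty} to obtain
\begin{align}
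(M+1)nR\lesssim nN\min\{C,R\}+(M-1)h(Y)\lesssim nN\min\{C,R\}+(M-1)nL.\label{eq:final}
\end{align}
Divide \eqref{eq:cutset} and \eqref{eq:final} by $nL$, let $n\to\infty$, and then let $P\to\infty$. This yields \eqref{eq:cut} and \eqref{eq:main}. \qed

\section{Conclusion}\label{sec:concl}
We derived the secure d.o.f.\ of the wiretapped diamond-relay channel from one bound on the entropy of a random projection. In the converse, the bound shows that the eavesdropper sees essentially as much entropy as the destination or any single relay signal. In the achievability part, it reduces secrecy to a count of collisions among random shares. The two parts meet at condition \eqref{eq:main}, which compares the randomness unknown to the eavesdropper with the room available in the information symbol and the eavesdropper's signal.

\appendices
\section{Proof of the achievability part of Theorem~\ref{thm:main}}\label{app}
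We use the standard wiretap coding theorem \cite{Wyner,CK} for several eavesdroppers \cite{LKPS}. Because our outputs are continuous, we include a proof at the end of this appendix.

\begin{theorem}\label{thm:code}
Consider a memoryless channel with input $V$ from a finite alphabet, a legitimate output $Y_1$, and finitely many eavesdropper outputs $\tilde Y_T$. For any input distribution and any
\begin{align}
0<R<\min_TH(V|\tilde Y_T)-H(V|Y_1),
\end{align}
there are codes of rate $R$ with stochastic encoding for which the error probability and all the quantities $\frac1nI(G;\tilde Y_T^n)$ tend to zero.
\end{theorem}

The scheme \eqref{eq:scheme} defines such a channel, with $\tilde Y_T=(Y_2,S_T,\bh,\bg)$ for $|T|=W$. By \eqref{eq:outputs}, $V=(\lfloor Y_1\rfloor-\lfloor Z_1\rfloor)\bmod q$, so
\begin{align}
H(V|Y_1)\le H(\lfloor Z_1\rfloor)=O(1).
\end{align}
It remains to choose the sets $\mathcal S_k$ so that $H(V|\tilde Y_T)\ge dL-o(L)$ for every $T$.

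\subsection{Reduction to a collision count}
Fix $T$. Form $(S',U')$ from $(S,U)$ by keeping $S_T$ and redrawing all the other variables independently. Let $V'$ and $A'$ be the resulting values in \eqref{eq:scheme}, and put
\begin{align}
D=A-A',\qquad \Phi_T=\E\frac{\one\{V'=V\}}{1+\|D\|}.
\end{align}
Apply Lemma~\ref{lem:energy} with $n=1$ for each value of $(S_T,\bh)$, average, and move all expectations inside the logarithm by Jensen's inequality. This gives
$H(V|S_T)+h(Y_2|V,S_T,\bh,\bg)\ge-\log(c\Phi_T)$. Since $\E Y_2^2=O(P)$, it follows that
\begin{align}
H(V|\tilde Y_T)&=H(V|S_T)+h(Y_2|V,S_T,\bh,\bg)-h(Y_2|S_T,\bh,\bg)\nonumber\\
&\ge-\log\Phi_T-L-O(1).\label{eq:equiv}
\end{align}

\subsection{Choice of the sets}
Choose $\mathcal S_1,\dots,\mathcal S_M$ independently and uniformly among the $K$-subsets of $[0:q-1]$. Probabilities in this subsection include this choice. The differences $D_1,\dots,D_M$ are independent, and $|D_k|<qQ$. Also, $q$ divides $D_k$ if and only if $S_k=S_k'$, and $q$ divides $\sum_kD_k$ if and only if $V=V'$.

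For $k\notin T$, the shares $S_k$ and $S_k'$ differ with probability $1-1/K$, and in that case they form a uniform pair of distinct residues. As $K\le q$, every integer $m$ not divisible by $q$ satisfies
\begin{align}
\Pr(D_k\equiv m \!\!\pmod q)\le\frac{1-1/K}{q-1}\le\frac1q,\qquad \Pr(D_k=m)\le\frac1{qQ}.\label{eq:spread}
\end{align}
The second bound follows from the first because, given $(S_k,S_k',U_k')$, at most one value of $U_k$ gives $D_k=m$. For $k\in T$, both probabilities are zero.

Let $\ell=\sum_{0<|m|<qQ}1/|m|=O(\log P)$. We split $\E\Phi_T$ into three parts.
\begin{enumerate}
\item \emph{$S=S'$ and $U=U'$.} This event has probability $K^{-N}Q^{-M}$.

\item \emph{$S=S'$ and $U_k\ne U_k'$ for some $k$.} Here $\|D\|\ge q|U_k-U_k'|$, and $U_k-U_k'$ takes each value with probability at most $1/Q$. Summing over $k$, the contribution is at most $MK^{-N}\ell/(qQ)$.

\item \emph{$S\ne S'$.} If $V=V'$, there are two indices $j\ne k$ such that $q$ divides neither $D_j$ nor $D_k$. Fix $j$ and $k$, and condition on $(D_i)_{i\ne j}$. Then $D_j$ must have one prescribed nonzero residue, which has probability at most $1/q$ by \eqref{eq:spread}. Furthermore, $\|D\|\ge|D_k|$, and \eqref{eq:spread} gives $\E[1/|D_k|;\,q\nmid D_k]\le\ell/(qQ)$. Summing over $j$ and $k$, the contribution is at most $M^2\ell/(q^2Q)$.
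\end{enumerate}
Therefore
\begin{align}
\E\Phi_T\le\frac1{K^NQ^M}+\frac{M\ell}{K^NqQ}+\frac{M^2\ell}{q^2Q}.
\end{align}
The three denominators have logarithms $xL+o(L)$ with $x=N\beta+M(1-d)$, $x=N\beta+1$, and $x=1+d$, respectively. The first value is at least $1+d$ by \eqref{eq:main}, and so is the second by \eqref{eq:cut}. There are at most $2^M$ sets $T$, so some choice of $\mathcal S_1,\dots,\mathcal S_M$ satisfies
\begin{align}
\sum_T\Phi_T\le2^{-(1+d)L+o(L)}.
\end{align}
For this choice, \eqref{eq:equiv} gives $H(V|\tilde Y_T)\ge dL-o(L)$ for all $T$ at once. By Theorem~\ref{thm:code}, the d.o.f.\ $d$ is achievable. \qed

\begin{rem}
The proof also covers unequal link capacities $C_k$ with d.o.f.'s $\alpha_k$. Take $|\mathcal S_k|=\min\{q,\lfloor2^{C_k}\rfloor\}$ and replace $K^N$ by $\prod_{k\notin T}|\mathcal S_k|$; in the converse, use $H(S_k)\le nC_k$. Then $N\alpha$ in \eqref{eq:cut} becomes $\sum_{k\notin T}\alpha_k$, and $N\min\{\alpha,d\}$ in \eqref{eq:main} becomes $\sum_{k\notin T}\min\{\alpha_k,d\}$. Both conditions are imposed for each $T$ that may be tapped. For $M=2$ and $W=0$, this recovers \cite[Theorem 2]{LZK}.
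\end{rem}

\subsubsection*{Proof of Lemma~\ref{lem:energy}}
Let $\varphi$ be the standard Gaussian density. For $x\ne0$ in $\mathbb R^M$, some coordinate satisfies $|x_k|\ge\|x\|/M$. Conditioning on the other coordinates of $\lambda(t)$ shows that $\lambda(t)\cdot x+Z(t)$ has density at most $Mb/\|x\|$. Since $\varphi\le1$ and $\int\varphi=1$, for all $x$ we have
\begin{align}
\E\varphi\big(\lambda(t)\cdot x+Z(t)\big)\le\min\Big\{1,\frac{Mb}{\|x\|}\Big\}\le\frac c{1+\|x\|}.\label{eq:kernel}
\end{align}
Write $\E'$ for expectation over $(V',A'^n)$ alone. Given $\lambda^n$, the joint density of $(V,Y^n)$ at $(v,y^n)$ is $\E'[\one\{V'=v\}\prod_t\varphi(y(t)-\lambda(t)\cdot A'(t))]$. The left side of \eqref{eq:energy} therefore equals
\begin{align}
-\E\log\E'\Big[\one\{V'=V\}\prod_t\varphi\big(\lambda(t)\cdot(A(t)-A'(t))+Z(t)\big)\Big].
\end{align}
By Jensen's inequality, moving the expectation over $(\lambda^n,Z^n)$ inside the logarithm can only decrease this expression. That expectation factors over $t$, and \eqref{eq:kernel} bounds each factor. \qed

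\subsubsection*{Proof of Lemma~\ref{lem:compare}}
Let $F'^n$ be an independent copy of $F^n$, and define
\begin{align}
r(y^n)=\E\prod_t\frac{c\,2^{-y(t)^2/P}}{1+|y(t)-F'(t)|}.
\end{align}
Lemma~\ref{lem:energy} with $V$ constant, together with $\|A(t)-A'(t)\|\ge|F(t)-F'(t)|$, gives
\begin{align}
h(Y^n|\lambda^n)\ge-\E\log r(F^n)-\frac1P\sum_t\E F(t)^2.
\end{align}
Nonnegativity of relative entropy gives $h(F^n)\le-\E\log r(F^n)+\log\int r$. For any real $u$, splitting the integral at $|y-u|=\sqrt P$ shows that
\begin{align}
\int\frac{2^{-y^2/P}}{1+|y-u|}\,dy\le2\ln(1+\sqrt P)+\frac1{\sqrt P}\int2^{-y^2/P}dy\le2\ln(1+\sqrt P)+3.
\end{align}
Hence $\int r\le(3c+2c\ln(1+\sqrt P))^n$, and the lemma follows. \qed

\subsubsection*{Proof of Theorem~\ref{thm:code}}
This is the usual random code, with the leakage estimated as in \cite{HouKramer}. Pick $R'>\max_TI(V;\tilde Y_T)$ with $R+R'<I(V;Y_1)$. Give each message $\lceil2^{nR'}\rceil$ codewords, all drawn i.i.d.\ from $p(v)$, and transmit one of them uniformly at random. By Shannon's random coding theorem, the mean error probability vanishes.

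Fix $T$. For a codeword $v^n$, consider the likelihood ratio $\prod_tp(\tilde Y_T(t)|v(t))/p(\tilde Y_T(t))$, and let $2^{\imath_n}$ be its value at the transmitted codeword. For a fixed codebook, $I(G;\tilde Y_T^n)$ is at most the expected logarithm of the average of these ratios over the codewords of $G$. Over the random codebook, each ratio other than $2^{\imath_n}$ has mean one given the transmitted codeword and the output. By Jensen's inequality, the mean leakage is at most
\begin{align}
\E\log(1+2^{\imath_n-nR'})\le1+\E(\imath_n-nR')^+.
\end{align}
This is $o(n)$, because $\imath_n/n\to I(V;\tilde Y_T)<R'$ in mean by the law of large numbers. The sum of the error probability and the finitely many normalized leakages thus has vanishing mean, so it vanishes along some sequence of codebooks. \qed

\end{document}
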